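\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\fw}{\overrightarrow{C}}
\newcommand{\bw}{\overleftarrow{C}}

\begin{document}

\title{\bf Hamiltonicity and path partitions of graphs on surfaces:\\
a sharp minimum degree condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Tutte's theorem $4$-connected planar graphs are Hamiltonian, but
complete bipartite graphs show that stronger hypotheses are needed as the
genus grows. We prove that, for $k\ge20$, a $3$-connected graph of minimum
degree at least $k$ is Hamiltonian whenever it embeds in a surface in which
$K_{k,k+1}$ does not. This gives the exact minimum degree that forces a
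Hamilton cycle on every surface of Euler genus at least $153$. We prove the
corresponding result for Hamilton-connectedness. We also show that every
graph of minimum degree at least $k\ge20$, on a surface of any Euler genus
$g$, can be partitioned into at most
$\max\{3,\lfloor 2g/(k-2)\rfloor-k+2\}$ paths. The conditions on genus and
connectivity are best possible.
\end{abstract}

\section{Introduction}

Graphs here are finite and simple. Surfaces are closed and connected, and
need not be orientable. The \emph{Euler genus} of a surface with Euler
characteristic $\chi$ is $g=2-\chi$.

Generalizing a theorem of Whitney \cite{whitney}, Tutte \cite{tutte} proved
that $4$-connected planar graphs are Hamiltonian. Thomassen \cite{thomassen}
showed that they are Hamilton-connected, and Thomas and Yu \cite{TY} carried
Tutte's theorem to the projective plane. The statement for the torus is a
conjecture of Gr\"unbaum \cite{grunbaum} and Nash-Williams \cite{NW}.

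A recurring theme in this area is that the simplest non-Hamiltonian graphs
are bipartite, with parts of different sizes. Ellingham, Marshall, Ozeki and
Tsuchiya \cite{EMOT} proved that a $3$-connected planar graph is Hamiltonian
if it has no $K_{2,5}$ minor, and the bipartite Herschel graph shows that
$K_{2,6}$ will not do. Confirming a conjecture of Ding and Marshall
\cite{DM}, Lo \cite{Lo} proved that every $3$-connected non-Hamiltonian graph
has one of three unbalanced bipartite graphs as a minor; the planar case is
due to Lo and Ozeki \cite{LO}.

On a general surface the natural extremal graph is $K_{k,k+1}$. Duke
\cite{duke} raised the problem of finding the connectivity that forces a
Hamilton cycle on a given orientable surface; see also Ellingham's survey
\cite{survey}. Embeddings of $K_{k,k+1}$ show that it is at least
\[
 h(g)=\Bigl\lfloor\tfrac12\bigl(5+\sqrt{8g+1}\bigr)\Bigr\rfloor
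 =\sqrt{2g}+O(1),
\]
whereas Euler's formula and Dirac's theorem \cite{dirac} give the upper bound
$\sqrt{3g}+O(1)$. Weaker properties are better understood. Schmeichel and
Bloom \cite{SB} bounded the number of components left by deleting vertices,
and there are bounds in terms of the genus for the degrees of spanning trees
and closed walks \cite{hasanvand,SZ}. Such counts of components do not give
Hamilton cycles here. The recent proof of Chv\'atal's toughness conjecture
\cite{tough} requires toughness $10^{29}$, and we have to deal with graphs,
such as $K_{k,k}$, of toughness $1$.

We show that $h(g)$ is the exact answer on every surface with $g\ge153$, and
that high connectivity plays no role: every $3$-connected graph of
\emph{minimum degree} at least $h(g)$ on such a surface is Hamiltonian. This
is one case of a theorem covering all surfaces. Let $G$ have minimum degree at
least $k\ge20$ and embed in a surface $\Sigma$.
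\begin{itemize}
\item If $G$ is $4$-connected and $K_{k,k}$ does not embed in $\Sigma$, then
$G$ is Hamilton-connected.
\item If $G$ is $3$-connected and $K_{k,k+1}$ does not embed in $\Sigma$,
then $G$ is Hamiltonian.
\item If $p\ge1$, $G$ is $(3-p)$-connected and $K_{k,k+p+1}$ does not embed
in $\Sigma$, then $V(G)$ can be partitioned into at most $p$ paths.
\end{itemize}
For $p\ge3$ there is no connectivity hypothesis. Since $p$ is arbitrary, the
order of $G$ is not bounded in terms of $k$. The conclusions also hold on
slightly larger surfaces, provided the complete bipartite graph is forbidden
as a minor. Our method does not reach $k<20$, so it says nothing new about
the torus.

Section 2 contains the tools we need. Two of them adapt standard techniques
for long cycles, due to Veldman \cite{veldman} and Ainouche \cite{ainouche}.
Section 3 proves the main result, Theorem~\ref{thm:main}. Its central step
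splits an extremal cycle into paths that can be contracted without lowering
any degree in a large independent set. Section 4 shows that the result is
sharp.

\section{Definitions and Preliminary Results}

Each cycle $C$ is given a direction, and $w^+$ and $w^-$ denote the successor
and predecessor of $w$ on $C$. We write $C[u,v]$ for the path from $u$ forward
to $v$; a round bracket means that the corresponding end is omitted. When
describing a new cycle we write this path as $u\fw v$, and its reverse as
$v\bw u$. Paths are sometimes identified with their vertex sets.

Suppose $C$ is a cycle in a graph $H$, and a component $R$ of $H-V(C)$ has
neighbors $x_1,\dots,x_m$ in this order on $C$, with $m\ge2$. The
\emph{sectors} of $R$ are the paths $S_i=C(x_i,x_{i+1})$, with indices modulo
$m$. Two vertex sets are \emph{remote} if they are disjoint and no edge joins
them. A vertex is \emph{universal} if it is adjacent to all other vertices.

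\subsection{Surfaces and corners}

We use the following standard forms of Euler's formula \cite{MT}. Suppose a
graph with $n\ge3$ vertices and $e$ edges is embedded, not necessarily
cellularly, in a surface of Euler genus $g$. Then
\begin{equation}\label{eq:euler}
 e\le3n+3g-6,\qquad\text{and}\qquad
 e-2n\le2g-4\ \text{ if the graph is bipartite.}
\end{equation}
If the minimum degree is at least $2$, then every facial walk $F$ has length
$|F|\ge3$, and there are at least $e-n+2-g$ facial walks. Hence
\begin{equation}\label{eq:faces}
 \sum_F(|F|-2)-2n\le2g-4 .
\end{equation}

\begin{theorem}[Ringel \cite{ringel1,ringel2}]\label{thm:ringel}
For $k,t\ge3$, the graph $K_{k,t}$ embeds in a given surface of Euler genus
$g$ if and only if $2g\ge(k-2)(t-2)$.
\end{theorem}

A \emph{corner} at a vertex is an angle between two edges that are consecutive
around it. A vertex of degree $d\ge2$ has $d$ corners, and each incident edge
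belongs to two of them.

\begin{lemma}\label{lem:corners}
Let $G$ be an $n$-vertex graph of minimum degree at least $2$, embedded in a
surface of Euler genus $g$. Let $I$ be an independent set, and let $M$ be a
set of edges of $G-I$, none of which lies in a triangle with a vertex of $I$.
Call a corner at a vertex outside $I$ \emph{active} if one of its edges is in
$M$, or if neither of its edges has an end in $I$. If there are $\alpha$
active corners, then
\[
 2g-4\ge\sum_{a\in I}\deg(a)+\frac{\alpha}{3}-2n .
\]
\end{lemma}

\begin{proof}
Suppose a facial walk $F$ has $i(F)$ corners at vertices of $I$ and $j(F)$
other corners. Since $I$ is independent and $|F|\ge3$, we have $j(F)\ge2$. If
$j(F)=2$, then $F$ is a triangle with one vertex in $I$, or a walk of length
$4$ with alternate vertices in $I$. In both cases it has no active corner. If
$j(F)\ge3$, it has at most $j(F)\le3(j(F)-2)$ active corners. Thus
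$\sum_F(j(F)-2)\ge\alpha/3$. Also $\sum_Fi(F)=\sum_{a\in I}\deg(a)$, and the
result follows from \eqref{eq:faces}.
\end{proof}

\subsection{Cycles that leave small components}

Let $H$ be a non-Hamiltonian graph and let $Z$ be a set of vertices that lie
on a common cycle. A cycle $C$ containing $Z$ is \emph{$Z$-optimal} if the
largest order $\lambda$ of a component of $H-V(C)$ is as small as possible
and, subject to this, there are as few components of order $\lambda$ as
possible. The next argument follows Veldman \cite{veldman}.

\begin{lemma}\label{lem:remote}
Let $H$ be $2$-connected, let $C$ be $Z$-optimal, and let $R$ be a component
of $H-V(C)$ of the largest order $\lambda$. Suppose that $s$ sectors of $R$
avoid $Z$. Then these sectors are nonempty, and $V(H)-Z$ contains $s+1$
pairwise remote sets of size at least $\lambda$.
\end{lemma}

\begin{proof}
For a subset $Y$ of a sector, let $\widehat Y$ consist of $Y$ and all vertices
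of those components of $H-V(C)$ that have a neighbor in $Y$. This set is
remote from $V(R)$. We first note the following.
\begin{quote}
$(*)$ Let $Y,Y'$ be subsets of sectors that avoid $Z$, with $\widehat Y$ and
$\widehat{Y'}$ remote and both of size less than $\lambda$. Then no cycle $C'$
contains both $V(C)-Y-Y'$ and a vertex of $R$.
\end{quote}
Indeed, such a cycle contains $Z$. Each component of $H-V(C')$ lies in
$\widehat Y$, in $\widehat{Y'}$, or in a component of $H-V(C)$, and none
equals $R$. This contradicts the choice of $C$.

Let $S_i$ avoid $Z$. We can replace $C[x_i,x_{i+1}]$ by a path through $R$, so
$(*)$ with $Y=S_i$ and $Y'=\emptyset$ gives $|\widehat{S_i}|\ge\lambda$. In
particular $S_i$ is nonempty. Let $Y_i$ be the shortest initial segment of
$S_i$ with $|\widehat{Y_i}|\ge\lambda$.

Suppose that $\widehat{Y_i}$ and $\widehat{Y_j}$ are not remote, where
$i\ne j$. Then some $u\in Y_i$ and $v\in Y_j$ are joined by a path $Q$ with no
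internal vertex in $C$ or $R$. Put $Y=C(x_i,u)$ and $Y'=C(x_j,v)$, and choose
$u,v$ to minimize $|Y|+|Y'|$. Then $\widehat Y$ and $\widehat{Y'}$ are remote,
and both have size less than $\lambda$. The paths $C[u,x_j]$, $C[v,x_i]$ and
$Q$, with a path from $x_i$ to $x_j$ through $R$, form a cycle contradicting
$(*)$. So $V(R)$ and the sets $\widehat{Y_i}$ are as required.
\end{proof}

\subsection{Insertible vertices}\label{sec:insert}

In this subsection $C$ is a cycle of a graph $H$, and $r$ is an isolated
vertex of $H-V(C)$ with neighbors $x_1,\dots,x_m$ and sectors
$S_1,\dots,S_m$, where $m\ge2$. We assume that \emph{no cycle of $H$ contains
$V(C)\cup\{r\}$}. A \emph{slot} for a vertex $y\in S_i$ is an edge of
$C[x_{i+1},x_i]$ with both ends adjacent to $y$. As in \cite{ainouche}, $y$ is
\emph{insertible} if it has a slot.

\begin{lemma}\label{lem:insert}
Let $C'$ be a cycle and $Q$ a path disjoint from it. Suppose each $y\in V(Q)$
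is assigned an edge $e(y)$ of $C'$ with both ends adjacent to $y$. Then some
cycle has vertex set $V(C')\cup V(Q)$ and contains every unassigned edge of
$C'$.
\end{lemma}

\begin{proof}
Let $y$ be the first vertex of $Q$, and $y'$ the last with $e(y')=e(y)$.
Insert the subpath from $y$ to $y'$ between the ends of $e(y)$, and apply
induction to the rest of $Q$.
\end{proof}

Applying this to the cycle $rx_{i+1}\fw x_ir$ and the path $S_i$, we see that
$S_i$ has a vertex that is not insertible. Let $a_i$ be the first such vertex,
and put $P_i=C(x_i,a_i]$. Thus $x_i^+\in P_i$. Parts (a) and (b) below are
essentially due to Ainouche \cite{ainouche}. Part (c) will be needed for path
partitions.

\begin{lemma}\label{lem:cross}
Let $i\ne j$, $u\in P_i$ and $v\in P_j$.

(a) The vertices $u$ and $v$ are nonadjacent and have no common neighbor
outside $C$.

(b) There is no edge $ww^+$ of $C[u,v]$ with $uw^+,vw\in E(H)$.

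(c) If $x_i$ or $x_j$ is universal, there is no edge $ww^+$ of $C[u,x_j]$ such
that $uw,vw^+\in E(H)$ and $C(u,w)$ contains a neighbor of $r$.
\end{lemma}

\begin{proof}
Write $U=C(x_i,u)$, $U'=C(x_j,v)$ and $K=C[u,x_j]\cup C[v,x_i]$. Every vertex
$y$ of $U\cup U'$ is insertible; fix a slot $e(y)$ for it.

We prove (a) and (b) together. Take a counterexample to either one, over all
$i,j,u,v$, with $|U|+|U'|$ minimum. If (a) fails, let
$C'=x_irx_j\bw uv\fw x_i$, with the common neighbor placed between $u$ and $v$
if necessary. Otherwise (b) fails for some edge $ww^+$. Since (a) holds for
this and all smaller pairs, $w\ne u$ and $w^+\notin C(x_j,v]$. So $ww^+$ lies
in $C[u,x_j]$, and we let
\[
 C'=x_irx_j\bw w^+u\fw wv\fw x_i .
\]
In both cases $C'$ contains $r$, all vertices of $K$, and all edges of $K$
except, in the second case, $ww^+$.

Let $y\in U$ and $y'\in U'$. By minimality, $y$ has no neighbor in $C(x_j,v]$
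and $y'$ has none in $C(x_i,u]$. Hence $e(y)$ and $e(y')$ are edges of $K$.
They are distinct, since otherwise $(y,y')$ or $(y',y)$ is a smaller
counterexample to (b). In the second case neither is $ww^+$, since otherwise
$(y,v)$ or $(u,y')$ is a smaller counterexample to (b). By
Lemma~\ref{lem:insert} we can insert $U$ and then $U'$ into $C'$. The
resulting cycle contains $V(C)\cup\{r\}$, a contradiction.

Now take a counterexample to (c) with $|U|+|U'|$ minimum, and let
$x_q\in C(u,w)$; note that $q\ne i,j$. Let
\[
 C'=\begin{cases}
 x_ix_q^+\fw wu\fw x_qrx_j\bw w^+v\fw x_i&\text{if $x_i$ is universal,}\\
 x_irx_q\bw uw\bw x_q^+x_j\bw w^+v\fw x_i&\text{otherwise.}
 \end{cases}
\]
This cycle contains $r$, all vertices of $K$, and all edges of $K$ except
$ww^+$ and $x_qx_q^+$. As before, (a) and (b) show that the chosen slots lie
in $K$, and that none serves both $U$ and $U'$. No chosen slot is $x_qx_q^+$,
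by (a), because $x_q^+\in P_q$. None is $ww^+$, by minimality. So again we can
insert $U$ and $U'$, a contradiction.
\end{proof}

\section{Main Result}

For $p\ge1$, call a graph \emph{$p$-coverable} if its vertex set can be
partitioned into at most $p$ paths. Call it \emph{$0$-coverable} if it is
Hamiltonian, and \emph{$(-1)$-coverable} if it is Hamilton-connected. Every
graph is regarded as $c$-connected when $c\le0$.

\begin{theorem}\label{thm:main}
Let $k\ge20$ and $p\ge-1$ be integers, and put $t=k+p+1$. Let $G$ be a
$(3-p)$-connected graph of minimum degree at least $k$, embedded in a surface
of Euler genus $g$, where
\[
 2g<(k-2)(t-2)+\frac{k-20}{2}.
\]
If $G$ has no $K_{k,t}$ minor, then $G$ is $p$-coverable.
\end{theorem}

In the proof we take an optimal cycle in an auxiliary graph and use it to find
an independent set $I$ of size $t$. If every other vertex has two neighbors in
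$I$, we obtain a $K_{k,t}$ minor. Otherwise we contradict Euler's formula,
either for a bipartite minor of $G$ or by counting corners in $G$ itself.

\begin{proof}
Put $B=kt-2k-2t$ and $A=B+(k-20)/2$. The hypothesis on $g$ says that
\begin{equation}\label{eq:hyp}
 2g-4<A .
\end{equation}
Suppose that $G$ is not $p$-coverable. We form a non-Hamiltonian graph $H$ by
adding a set $Z$ of vertices to $G$. If $p\ge0$, then $Z$ consists of $p$
universal vertices, and $H$ is $3$-connected. If $p=-1$, then $Z$ consists of
one vertex of degree $2$, whose neighbors are not the ends of any Hamilton
path of $G$; in this case $H$ is $2$-connected. In both cases some cycle of
$H$ contains $Z$. Let $C$ be a $Z$-optimal cycle.

\begin{claim}\label{clm:dom}
Every component of $H-V(C)$ is a single vertex.
\end{claim}

Suppose a largest component $R$ has order $\lambda\ge2$. Put
$\mu=\min\{\lambda,k+1\}$, and let $s$ be the number of sectors of $R$ that
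avoid $Z$. A vertex of $R$ has at least $k+1-\mu$ neighbors in $V(C)-Z$.

If $p\ge0$, all vertices of $Z$ are also neighbors of $R$, and every sector
avoids $Z$. The sectors are nonempty by Lemma~\ref{lem:remote}, so the
neighbors of $R$ separate $H$, and there are at least three of them. If
$p=-1$, the neighbors of $R$ lie in $G$ and exactly one sector meets $Z$. The
other sectors are nonempty, so the neighbors of $R$ separate $G$, and there
are at least four of them. In both cases $s\ge\max\{3,t-\mu\}$.

Any $\mu$ vertices of $G$ are incident with at least
$f(\mu)=\mu k-\binom{\mu}{2}=\frac12\mu(2k+1-\mu)$ edges of $G$. So
Lemma~\ref{lem:remote} gives
\begin{equation}\label{eq:lower}
 |E(G)|\ge\max\{4,t+1-\mu\}\,f(\mu).
\end{equation}
On the other hand $|V(G)|\le2|E(G)|/k$, so \eqref{eq:euler} and
\eqref{eq:hyp} give $|E(G)|<N(t)$, where
\[
 N(t)=\frac{3kA}{2(k-6)}
 =\frac{3k}{2(k-6)}\Bigl((k-2)t-\frac{3k+20}{2}\Bigr).
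\]
We show that the right side of \eqref{eq:lower} is at least $N(t)$.

The function $N$ is linear, with slope $\sigma=3k(k-2)/(2k-12)$. We have
$30\le\sigma\le2k-1$, the second inequality being equivalent to
$k^2-20k+12\ge0$. Hence
\begin{equation}\label{eq:two}
 N(t)<\sigma(t-1)\le(t-1)f(2).
\end{equation}
Also
\begin{equation}\label{eq:four}
 4f(k+1)-N(k+4)=\frac{k(k-20)(2k-3)}{4(k-6)}\ge0 .
\end{equation}
Let $\nu=\min\{t-3,k+1\}$, and suppose first that $\mu\ge\nu$. If $t\ge k+4$,
then $\mu=k+1$. Since $f(k+1)\ge\sigma$, \eqref{eq:four} gives
\[
 (t-k)f(k+1)\ge N(k+4)+(t-k-4)\sigma=N(t).
\]
If $t\le k+3$, then $k-3\le\mu\le k+1$, and
\[
 4f(\mu)\ge4f(k-3)=4f(k+1)-24\ge N(k+4)-\sigma\ge N(t).
\]
It remains to consider $2\le\mu\le\nu$. On this interval the right side of
\eqref{eq:lower} is $(t+1-\mu)f(\mu)$, a product of positive linear functions
of $\mu$. It is therefore log-concave, and smallest at an end of the interval.
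We have just dealt with the end $\nu$, and \eqref{eq:two} deals with the end
$2$. This contradiction proves Claim~\ref{clm:dom}.

\medskip
Fix a vertex $r$ outside $C$. Since $C$ is optimal and $H$ is not Hamiltonian,
no cycle contains $V(C)\cup\{r\}$. So we may use the notation and results of
Section~\ref{sec:insert}. The vertex $r$ has at least $k$ neighbors in
$V(C)-Z$. If $p\ge0$, let $J$ consist of the $p$ indices $i$ with $x_i\in Z$
and $k$ other indices. If $p=-1$, let $J$ consist of $k-1$ indices $i$ for
which $S_i$ avoids $Z$. By Lemma~\ref{lem:cross}(a),
\[
 I=\{r\}\cup\{a_i:i\in J\}
\]
is an independent set of $t$ vertices of $G$.

Put $W=V(G)-I$. A vertex of $W$ is \emph{light} if it has at most one neighbor
in $I$, and \emph{heavy} otherwise. By Claim~\ref{clm:dom} and
Lemma~\ref{lem:cross}(a), every heavy vertex lies on $C$, and no heavy vertex
lies in any $P_i$, whether or not $i\in J$. In particular, the successor of a
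neighbor of $r$ is never heavy. A \emph{run} is a maximal subpath of $C$
consisting of heavy vertices. Runs are paths of $G$.

For $w\in V(H)$ let $D(w)=\{i\in J:a_iw\in E(H)\}$. This set is nonempty when
$w$ is heavy. Deleting the vertices $a_i$, $i\in J$, from $C$ leaves $t-1$
paths, which we call \emph{arcs}. Each arc contains exactly one $x_i$ with
$i\in J$. Given an arc, order $J$ by writing $i\prec j$ if, going forward from
the arc, we meet $a_i$ before $a_j$. For every edge $ww^+$ of the arc,
\begin{equation}\label{eq:order}
 i\preceq j\quad\text{for all $i\in D(w^+)$ and $j\in D(w)$.}
\end{equation}
For if $j\prec i$, then $ww^+$ lies in $C[a_i,a_j]$, contrary to
Lemma~\ref{lem:cross}(b).

\begin{claim}\label{clm:one}
No vertex of $I$ has two neighbors in the same run.
\end{claim}

Let $ww^+$ be an edge of a run, and use the order given by its arc. Since
$w^+$ is heavy, $w$ is not adjacent to $r$, and therefore $|D(w)|\ge2$.
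Suppose that $i\in D(w)\cap D(w^+)$. As $a_i$ is not insertible, $ww^+$ lies
in $C[x_i,x_{i+1}]$. As $w\ne x_i$ and $w\notin P_i$, the vertex $w$ comes
after $a_i$ in $S_i$. So $i$ is the last element of $J$, and \eqref{eq:order}
gives $D(w)=\{i\}$, a contradiction.

Thus every element of $D(w^+)$ strictly precedes every element of $D(w)$. The
sets $D(w)$ along a run are nonempty, so by transitivity they are pairwise
disjoint. Also, $r$ can be adjacent only to the last vertex of a run. This
proves Claim~\ref{clm:one}.

\begin{claim}\label{clm:sum}
A run with at least two vertices is joined to $I$ by at most $k+2$ edges.
\end{claim}

Call $i\in J$ \emph{special} if $x_i\in Z$; then $p\ge1$ and $x_i$ is
universal. Let $ww^+$ be an edge of the run, $j\in D(w)$ and $i\in D(w^+)$.
Since $i\prec j$ and $w^+\notin P_i$, the edge $ww^+$ lies in $C[a_j,x_i]$. If
$i$ or $j$ is special, Lemma~\ref{lem:cross}(c), with $u=a_j$ and $v=a_i$,
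shows that $r$ has no neighbor in $C(a_j,w)$. As $w$ is not adjacent to $r$,
this means that $w\in S_j$.

It follows that $D(w)$ contains at most one special index. Since $|D(w)|\ge2$,
we can also choose $j$ with $w\notin S_j$, so $D(w^+)$ contains none. Hence
the whole run is adjacent to at most one $a_i$ with $i$ special. Apart from
the vertices with special indices, $I$ contains only $r$ and at most $k$ other
vertices. Claim~\ref{clm:sum} now follows from Claim~\ref{clm:one}.

\medskip
Let $\ell$ be the number of light vertices and $\rho$ the number of runs.

\begin{claim}\label{clm:runs}
$\rho\le k+\ell$.
\end{claim}

An arc containing $b$ vertices that are light or in $Z$ contains at most $b+1$
runs. If $p=-1$, there are $k-1$ arcs and $|Z|=1$, so we are done.

Let $p\ge0$. Then $k$ arcs avoid $Z$, and each of the others contains one
vertex $z\in Z$. Its successor $z^+$ is not heavy. If $z^-$ lies in the same
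arc, then $z^-$ is not adjacent to $r$, because sectors are nonempty. Moreover
$D(z)=J$, so $|D(z^-)|\le1$ by \eqref{eq:order}, and $z^-$ is light. Thus,
after the light vertices are deleted from this arc, $z$ alone forms one of the
remaining paths. So the arc contains no more runs than light vertices. Summing
over the arcs proves Claim~\ref{clm:runs}.

\medskip
Let the runs have $m_1,\dots,m_\rho$ vertices, and put
$y=\sum_i\max\{m_i-2,0\}$.

\begin{claim}\label{clm:ten}
$\ell+y\ge10$.
\end{claim}

Contract each run of $G$ to a vertex. If $\ell=0$, there are at most $k$ runs,
and by Claim~\ref{clm:one} every vertex of $I$ has neighbors in at least $k$
of them. This gives a $K_{k,t}$ minor. So $\ell\ge1$.

Suppose that $\ell+y\le9$. Let $G'$ be the simple bipartite minor of $G$ with
the contracted runs on one side, and $I$ and the light vertices on the other.
By Claim~\ref{clm:runs} it has at most $t+k+2\ell$ vertices. At most $\ell$
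edges of $G$ join $I$ to light vertices, so by Claim~\ref{clm:one} at least
$kt-\ell$ edges of $G'$ meet $I$. A light vertex has at least
$k-1-(\ell-1)=k-\ell$ heavy neighbors. Since any $b$ runs contain at most
$2b+y$ vertices, its degree in $G'$ is at least $(k-\ell-y)/2\ge(k-9)/2$.
Applying \eqref{eq:euler} to $G'$, we obtain
\[
 2g-4\ge kt-\ell+\frac{\ell(k-9)}2-2(t+k+2\ell)=B+\frac{\ell(k-19)}2\ge A .
\]
This contradicts \eqref{eq:hyp} and proves Claim~\ref{clm:ten}.

\medskip
Finally we count corners in the embedding of $G$. By Claim~\ref{clm:one},
Lemma~\ref{lem:corners} applies with $M$ the set of edges of the runs. It
gives
\[
 2g-4\ge kt+\frac\alpha3-2t-2|W|=B+\frac\alpha3-2(|W|-k).
\]
By Claim~\ref{clm:runs},
$|W|-k=\ell+\rho-k+\sum_i(m_i-1)\le2\ell+\sum_i(m_i-1)$. Therefore
\begin{equation}\label{eq:last}
 3(2g-4-B)\ge\alpha-12\ell-6\sum_i(m_i-1).
\end{equation}

A vertex of $W$ with $d$ neighbors in $I$ has at least $k-2d$ active corners.
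In particular a light vertex has at least $k-2$. Let $\alpha_i$ be the number
of active corners at vertices of the $i$th run. If $m_i=2$, then
$\alpha_i\ge4$, since the edge of the run belongs to four corners. If
$m_i\ge3$, then Claim~\ref{clm:sum} gives $\alpha_i\ge m_ik-2(k+2)$, and so
\[
 \alpha_i-6(m_i-1)\ge(k-6)(m_i-2)-10\ge(k-14)(m_i-2)-2 .
\]
Thus for every run, including those with $m_i=1$,
\[
 \alpha_i-6(m_i-1)\ge(k-14)\max\{m_i-2,0\}-2 .
\]
Substituting in \eqref{eq:last}, and using Claims~\ref{clm:runs}
and~\ref{clm:ten}, we get
\[
 3(2g-4-B)\ge(k-14)(\ell+y)-2\rho\ge(k-16)(\ell+y)-2k\ge8(k-20).
\]
Hence $2g-4\ge A$, contrary to \eqref{eq:hyp}. Theorem~\ref{thm:main} follows.
\end{proof}

\begin{corollary}\label{cor:main}
Let $k\ge20$ and $p\ge-1$, and let $\Sigma$ be a surface in which
$K_{k,k+p+1}$ does not embed. Then every $(3-p)$-connected graph of minimum
degree at least $k$ that embeds in $\Sigma$ is $p$-coverable.
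\end{corollary}

\begin{proof}
Put $t=k+p+1$. By Theorem~\ref{thm:ringel} the Euler genus of $\Sigma$
satisfies $2g<(k-2)(t-2)$, and no graph embedded in $\Sigma$ has a $K_{k,t}$
minor. Apply Theorem~\ref{thm:main}.
\end{proof}

\section{Sharpness}

The graph $K_{k,k+p+1}$ is $k$-connected and is not $p$-coverable. So
Corollary~\ref{cor:main} fails on every surface that it does not cover, and we
obtain the following exact values.

\begin{corollary}
Let $\Sigma$ be a surface of Euler genus $g$.

(a) If $g\ge153$, the least $k$ such that every $3$-connected graph in
$\Sigma$ of minimum degree at least $k$ is Hamiltonian is
$h(g)=\lfloor(5+\sqrt{8g+1})/2\rfloor$. This is also the least $k$ such that
every $k$-connected graph in $\Sigma$ is Hamiltonian.

(b) If $k\ge20$, the vertex set of every graph in $\Sigma$ of minimum degree
at least $k$ can be partitioned into at most
\[
 \max\Bigl\{3,\ \Bigl\lfloor\frac{2g}{k-2}\Bigr\rfloor-k+2\Bigr\}
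\]
paths. Whenever the second term is at least $3$, some $k$-connected graph in
$\Sigma$ needs this many.
\end{corollary}

\begin{proof}
The number $h(g)$ is the least $k\ge3$ with $(k-2)(k-1)>2g$, and $h(g)\ge20$
when $g\ge153$. Similarly, $p=\lfloor2g/(k-2)\rfloor-k+2$ is the least integer
with $(k-2)(k+p-1)>2g$. The upper bounds now follow from
Theorem~\ref{thm:ringel} and Corollary~\ref{cor:main}. For the lower bounds,
$K_{h(g)-1,h(g)}$ embeds in $\Sigma$ and is not Hamiltonian, and if $p\ge3$
then $K_{k,k+p}$ embeds in $\Sigma$ and needs $p$ paths.
\end{proof}

The connectivity hypothesis cannot be weakened either.

\begin{proposition}
Let $k\ge20$ and $-1\le p\le2$. There is a $(2-p)$-connected graph of minimum
degree $k$ that is not $p$-coverable and embeds in a surface in which
$K_{k,k+p+1}$ does not.
\end{proposition}

\begin{proof}
Take three copies of $K_{k+1}$ that share a set $X$ of $2-p$ vertices and are
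otherwise disjoint. Their union is $(2-p)$-connected and has minimum degree
$k$. Deleting $X$ leaves three components, so the union is not $p$-coverable.
(When $p=-1$, no Hamilton path has both ends in $X$.)

By the Map Color Theorem \cite{ringel3}, $K_{k+1}$ embeds in a surface of
Euler genus $\lceil(k-2)(k-3)/6\rceil$. Three copies that are disjoint, or
share one vertex or one edge, embed in the connected sum of three such
surfaces. If $|X|=3$, two further handles allow us to identify one more vertex
from each copy. The resulting surface has Euler genus at most
$\frac12(k-2)(k-3)+6<\frac12(k-2)^2$. By Theorem~\ref{thm:ringel}, not even
$K_{k,k}$ embeds in it.
\end{proof}

Some lower bound on $k$ is necessary. Pasting an icosahedron into each face of
the octahedron gives a $3$-connected planar graph of minimum degree $5$ in
which deleting six vertices leaves eight components. We do not know the
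smallest number that can replace $20$. For $k$-connected graphs it seems
possible that Corollary~\ref{cor:main} holds for all $k\ge4$. The case $k=4$,
$p=0$ of that statement contains the conjecture of Gr\"unbaum and
Nash-Williams.

\end{document}
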